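# A short proof of Bousseau's refined tropical correspondence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bousseau proved that Block–Göttsche counts of plane tropical curves are generating series of log Gromov–Witten invariants with a lambda class. We reprove this in full generality without degenerating the target, and without any decomposition or gluing formula. We express the invariant by intersecting one subvariety of a generalized Jacobian with the zero section. When this subvariety is moved by a one-parameter subgroup, the relevant components of its limit are indexed by tropical curves and have Mikhalkin's multiplicities.

## 1. Introduction

### 1.1 The theorem

We work over $\mathbb C$, and Chow groups have rational coefficients. Let $\Delta=(v_1,\dots,v_r)$ be a non-empty collection of non-zero vectors in $\mathbb Z^2$ with sum zero. They may be repeated, non-primitive or all collinear. Fix $n$ such that
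$$g_0:=n+1-r\ge 0 .$$
Then $r\ge2$ and $n\ge1$.

Let $X$ be a projective toric surface whose fan contains the rays $\mathbb R_{\ge0}v_i$, with torus $T=\mathbb G_m^2$ and the toric log structure. Let $M_g$ be the space of genus $g$ basic stable log maps to $X$, with markings $x_1,\dots,x_r$ of contact orders $v_1,\dots,v_r$ and markings $y_1,\dots,y_n$ of contact order zero. Let $\mathbb E$ be the Hodge bundle and $\lambda_k=c_k(\mathbb E)$. For $g\ge g_0$ put
$$N_g=\int_{[M_g]^{\rm vir}}(-1)^{g-g_0}\lambda_{g-g_0}\prod_{j=1}^n \mathrm{ev}_{y_j}^*(\mathrm{pt}).$$

For generic $p\in(\mathbb R^2)^n$, let $\mathcal T_p$ be the finite set of genus $g_0$ tropical curves of degree $\Delta$ through $p$. Each has $2g_0-2+r$ unmarked vertices $V$, with multiplicities $m_V$. Section 2 gives the definitions. Contact points and tropical ends are both labelled. The Block–Göttsche count [BG] is
$$N^{\rm trop}_p(q)=\sum_{h\in\mathcal T_p}\ \prod_{V\text{ unmarked}}\frac{q^{m_V/2}-q^{-m_V/2}}{q^{1/2}-q^{-1/2}}.$$

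**Theorem** (Bousseau [B, Theorem 1]). *For all $\Delta$ and $n$ as above and every generic $p$, with $q=e^{iu}$,*
$$\sum_{g\ge g_0}N_g\,u^{2g-2+r}
=\sum_{h\in\mathcal T_p}\ \prod_{V\text{ unmarked}}2\sin\frac{m_Vu}{2}
=N^{\rm trop}_p(q)\,\bigl(-i(q^{1/2}-q^{-1/2})\bigr)^{2g_0-2+r}.$$

The second equality is immediate. We prove the first.

### 1.2 Earlier proofs

Bousseau degenerates $X$ to a union of toric surfaces and applies the decomposition formula of [ACGS]. He then proves a gluing formula for stable log maps, by counting log structures and comparing obstruction theories. Consistency relations reduce all vertices to those of multiplicity 1 and 2. These are computed with Li's degeneration formula and Hodge integrals of Bryan and Pandharipande.

Kennedy-Hunt, Shafi and Urundolil Kumaran [KSU] give a second proof for $g_0=0$, which also allows descendants. It combines the log degeneration formula, the comparison with logarithmic double ramification cycles in [RU], and the integrals of Buryak and Rossi [BR]. Parker [P] had earlier proved a threefold analogue using his gluing formula for exploded manifolds. Each of these proofs needs a gluing theorem for virtual classes.

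### 1.3 What is new

The new contribution is a proof, for every $g_0$, that needs no such gluing theorem. It has three steps.

1. We write $N_g$ in terms of the closure $W$ of an Abel–Jacobi section in a *generalized* Jacobian (§3). Log structures and virtual classes appear only in this step.
2. The point conditions become a torus action on this Jacobian. We move $W$ by a one-parameter subgroup and compute the limit (§4). The limit is an ordinary cycle, so it suffices to work at its generic points.
3. Isogenies show that a vertex of multiplicity $m$ contributes $F(mu)$ for a single series $F$ (§5). One functional equation determines $F$ (§6). The only numerical input is $\int_{\overline{\mathcal M}_{1,1}}\lambda_1=1/24$.

Several ideas are borrowed. Closing up an Abel–Jacobi section is Holmes's construction of the double ramification cycle [H]; see also [MW]. Proposition 3 is a relative of [RU, Theorem B], and its proof uses Siebert's formula [S]. Section 2 is essentially due to Mikhalkin [Mi], and the lattice index in §4 is familiar from [GM]. Constraining vertices by consistency is due to Parker and Bousseau, and our functional equation is one of Bousseau's relations. What we need from these sources is proved below.

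### 1.4 Results used

Besides standard intersection theory [F], we use the following general facts.

**(F1)** [GS, Theorem 0.2 and §3]. Let $Y\to S$ be projective. Give $S$ the trivial log structure, and give $Y$ a fine saturated Zariski log structure with $\overline{\mathcal M}_Y^{\rm gp}\otimes\mathbb Q$ globally generated. Then basic stable log maps to $Y/S$ of fixed genus, degree and contact orders form a Deligne–Mumford stack proper over $S$.

**(F2)** [AW, §§3, 6]. Let $\mathfrak M$ be the stack of basic prestable log maps to $\mathcal A=[X/T]$ with our genus and contact orders. It is algebraic and log smooth. The class $[M_g]^{\rm vir}$ is defined by the obstruction theory $(R\pi_*f^*T_X^{\log})^\vee$ relative to $\mathfrak M$.

**(F3)** [BLR, §§8.4, 9.2, 9.4]. On a family of stable curves, line bundles of degree zero on every component form a smooth separated semi-abelian scheme $\mathrm{Pic}^{\underline 0}$ with Lie algebra $\mathbb E^\vee$. It is abelian over the locus of compact type. A rational section of an abelian scheme over a smooth base extends everywhere.

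**(F4)** [DM, Theorem 2.19]. Let $J$ be an abelian scheme over a smooth quasi-projective variety, and let $\mu_d$ be multiplication by $d$. Then $\mu_d^*$ is diagonalizable on $A^*(J)$, and its eigenvalues are powers of $d$.

**(F5)** [Mu]. Under a gluing map of moduli spaces of curves, $\mathbb E$ pulls back to an extension of a trivial bundle by the sum of the Hodge bundles of the factors. Moreover $\lambda_g^2=0$ in genus $g>0$, and $\int_{\overline{\mathcal M}_{1,1}}\lambda_1=1/24$.

## 2. Tropical curves

Let $\Gamma$ be a finite connected graph with vertex set $\mathsf V$, set of bounded edges $\mathsf E$, and legs $x_1,\dots,x_r,y_1,\dots,y_n$. "Edge" means bounded edge, and legs count as half-edges. A *tropical curve* $h$ on $\Gamma$ consists of lengths $\ell_e>0$, positions $h(V)\in\mathbb R^2$, and a slope $v_\eta\in\mathbb Z^2$ for each half-edge $\eta$, such that:

- the leg $x_i$ has slope $v_i$, and the leg $y_j$ has slope $0$;
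- the slopes at each vertex sum to zero;
- if an edge $e$ joins $V$ to $V'$ and $\eta$ is its half at $V$, then $h(V')-h(V)=\ell_ev_\eta$.

Its *genus* is $b_1(\Gamma)$, and its *type* is $\Gamma$ with the slopes. The vertex $V_j$ carrying $y_j$ is *marked*. The curve *passes through* $p$ if $h(V_j)=p_j$ for all $j$.

A curve is *reduced* if no edge has slope zero and every vertex is at least trivalent. Given a non-reduced curve, contract its edges of slope zero and then erase its bivalent vertices. The result is a reduced curve through the same points, with fewer edges and no greater genus.

A reduced curve is *simple* if it is trivalent and its edges can be oriented, without directed cycles, so that:

- marked vertices have no incoming edge;
- each unmarked vertex $V$ has exactly two, with linearly independent slopes $v,v'$.

We then put $m_V=|v\wedge v'|$ and $m_h=\prod_{V\text{ unmarked}}m_V$.

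**Lemma 1.** *A simple curve has $2g_0-2+r$ unmarked vertices, $2(g_0+n-1)$ edges, genus $g_0$, and no non-trivial automorphisms. For a given type, its positions and lengths are linear functions of $p$ with rational coefficients. It persists under small perturbations of $p$.*

*Proof.* By balancing, no vertex carries two legs $y_j$. If there are $k$ unmarked vertices, then $|\mathsf E|=2k$ and $3(k+n)=2|\mathsf E|+r+n$. This gives the three numbers.

An automorphism fixes $V_1$. The three slopes at any vertex are distinct, so by connectedness it fixes everything. Finally, follow the orientation. Each unmarked vertex is the intersection of two lines, of given independent directions, through earlier vertices. ∎

Call $p$ *generic* if every reduced curve of genus $\le g_0$ through $p$ is simple. Then $\mathcal T_p$ denotes the set of isomorphism classes of these curves.

**Lemma 2.** *Reduced curves of genus $\le g_0$ have finitely many types. If the $2n$ coordinates of $p$ are linearly independent over $\mathbb Q$, then $p$ is generic.*

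*Proof.* There are finitely many graphs. Take a vertical line missing the vertices, and add the absolute values of the first coordinates of all slopes crossing it. By balancing, the sum depends only on $\Delta$. The same holds horizontally, so slopes are bounded.

Now let $p$ have independent coordinates, and let $h$ be a reduced curve of genus $\le g_0$ through $p$. For $c:\mathsf E\to\mathbb Q$, extended by zero on legs, put $\partial c(V)=\sum_{\eta\text{ at }V}c(\eta)v_\eta$. We make two observations.

(a) *If $\partial c$ vanishes at all unmarked vertices, it vanishes everywhere.* Indeed $\sum_Vh(V)\wedge\partial c(V)=0$, since the two halves of each edge cancel. So $\sum_jp_j\wedge\partial c(V_j)=0$, and independence applies.

(b) *If $\emptyset\ne K\subset\mathsf E$, then $\partial 1_K$ is non-zero at two or more vertices.* Indeed it is non-zero at any vertex of $K$ that maps to an extreme point of the convex hull of $h(K)$.

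Delete the legs $y_j$, and cut $\Gamma$ at each $V_j$ by separating the remaining $k_j\ge2$ half-edges. By (a) and (b), every piece contains a leg $x_i$. So there are at most $r$ pieces. Their total Euler characteristic is
$$1-b_1(\Gamma)+\sum_j(k_j-1)\ \ge\ 1-g_0+n=r.$$
Hence all $k_j=2$, and each piece is a tree with exactly one leg. Orient each tree towards its leg.

An unmarked vertex $V$ now has at least two incoming edges $e_i$. It remains to show that their slopes $u_i$ at $V$ are linearly independent, which also forces trivalence. Suppose $\sum c_iu_i=0$ with $c_i\in\mathbb Q$ and, say, $c_1=1$. Let $c$ equal $c_i$ on $e_i$ and on all edges upstream of it, and zero elsewhere. Then $\partial c=0$ at unmarked vertices, hence everywhere by (a). So at every vertex other than $V$, the function $c$ is constant on the half-edges of non-zero slope. The set $K=\{c=1\}$ contradicts (b). ∎

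For each type, the configurations $p$ through which it passes form a relatively open rational polyhedral cone. By Lemma 2, all $p$ outside finitely many rational hyperplanes are therefore generic. Moreover, any generic $p$ can be replaced by a rational one through which exactly the same types pass. After scaling, **we may assume in §§4–5 that $p$, and all positions and lengths of curves in $\mathcal T_p$, are integral.**

*Remark.* The configurations allowed in [B] are generic in our sense. For them, every rigid curve of genus $\le g_0$ through $p$ is trivalent of genus $g_0$, so it has the maximal number of edges among reduced curves. A non-rigid reduced curve would specialize to a rigid one with fewer edges, so none exists. The lengths of a rigid curve uniquely solve a square linear system of size $2(g_0+n-1)$. Its type thus survives perturbation of $p$, and is simple by Lemma 2.

## 3. The invariant as an intersection in a generalized Jacobian

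A $T$-torsor $L$ is a pair of line bundles, so degrees and orders of vanishing lie in $\mathbb Z^2$. For $v=(v',v'')$ write $z^v=(z^{v'},z^{v''})\in T$. Let $X_L\supset L$ be the associated bundle with fibre $X$. A map $C\to\mathcal A$ is a torsor $L$ with a section $f$ of $X_L$, and a lift of this map to $X$ is a trivialization of $L$.

Fix $g\ge g_0$. Let $B=\overline{\mathcal M}_{g,r+n}$, and let $B^\circ$ be the locus of smooth curves. Define $G\to B$ by
$$G=\{(C,L,\tau):\ L\text{ a $T$-torsor of degree $0$ on every component of }C,\ \ \tau_j\in L|_{y_j}\ (1\le j\le n)\}.$$
Since $n\geq1$, a pair $(L,\tau)$ has no non-trivial automorphisms. The torus $T^n$ acts by rescaling $\tau$, and $G$ is a $T^n/T$-torsor over $\mathrm{Pic}^{\underline0}\times_B\mathrm{Pic}^{\underline0}$. By (F3), the zero section $o:B\to G$ is a regular closed embedding of codimension $2(g+n-1)$. Its normal bundle has total Chern class $c(\mathbb E^\vee)^2$.

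Over $B^\circ$ we have the Abel–Jacobi section
$$\sigma(C)=\Bigl(C,\ \mathcal O\bigl(\textstyle\sum v_ix_i\bigr),\ (\mathbf 1(y_j))_j\Bigr),$$
where $\mathbf 1$ is the canonical rational section. Let $W\subset G$ be the closure of its image.

**Proposition 3.** $\displaystyle N_g=\int_B(-1)^{g-g_0}\lambda_{g-g_0}\cap o^*[W].$

*Proof.* **A proper birational model of $W$.** Since $\mathfrak M$ is log smooth, it is reduced and its locus of trivial log structure is dense. Over that locus the curve is smooth and the map is determined by its contact orders: it is $(\mathcal O(\sum v_ix_i),\mathbf 1)$. So this locus is $B^\circ$, and $\mathfrak M$ is integral.

Let $\mathcal N\subset\mathfrak M$ be the open substack of maps $(C,L,f)$ such that:

1. $L$ has degree zero on every component, and hence descends to a torsor $\bar L$ on the stabilization $\bar C$;
2. $f(y_j)$ lies in $L\subset X_L$ for all $j$;
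3. the induced map $C\to X_{\bar L}$ is stable.

Then $s(C,L,f)=(\bar C,\bar L,(f(y_j))_j)$ defines a morphism $s:\mathcal N\to G$ extending $\sigma$.

We claim that $s$ is proper. Let $S\to G$ be an affine étale chart, with universal object $(C_S,L_S,\tau)$. Give $Y=X_{L_S}$ the log structure pulled back from $\mathcal A$. Then (F1) applies to $Y\to S$, since toric divisors on a surface are $\mathbb Q$-Cartier.

As $Y\to\mathcal A$ is strict, a basic log map to $Y$ is a basic log map to $\mathcal A$ together with a lift of the underlying map. Thus $\mathcal N\times_GS$ parametrizes stable log maps $f:C\to Y$, of our genus and contact orders, such that $C\to C_S$ is the stabilization and $f(y_j)=\tau_j$.

These maps have fixed degree. Indeed, $Y/S$ is polarized by a line bundle from $\mathcal A$ times a power of $\omega_{C_S}(\sum x_i+\sum y_j)$, and $\mathcal N$ is connected. Next, isomorphisms $\bar C\cong C_S$ form a finite scheme over the base, because $B$ is separated. Equality of the two resulting maps $C\to C_S$ is a closed condition, and so is $f(y_j)=\tau_j$. Hence $\mathcal N\times_GS$ is finite over the proper stack of (F1). This proves the claim, and so
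$$s_*[\mathcal N]=[W].$$

**The virtual class.** Let $M^\circ\subset M_g$ be the open locus where all $y_j$ map into $T$. Define
$$\tilde s:\mathcal N\times T^n\to G,\qquad \tilde s(f,P)=P^{-1}\cdot s(f).$$
A family $(f,P)$ maps to the zero section exactly when $L$ has a trivialization, necessarily unique, in which $f(y_j)=P_j$ for all $j$. This is a lift of $f$ to $X$ through $P$, and condition 3 says that the lift is stable. Therefore $M^\circ=\tilde s^{-1}(o)$ as stacks.

Let $\mathsf C$ be the normal cone of $M^\circ$ in $\mathcal N\times T^n$, with Segre class $\mathrm{seg}(\mathsf C)$. We claim that
$$[M^\circ]^{\rm vir}=\bigl\{c(\mathbb E^\vee)^2\cap \mathrm{seg}(\mathsf C)\bigr\}_{g-1+r+n}=o^![\mathcal N\times T^n].\tag{1}$$
The second equality is [F, Proposition 6.1(a)]. The first is Siebert's formula, which here is proved as follows.

The bundle $T_X^{\log}$ is trivial, so $R\pi_*f^*T_X^{\log}=\mathcal O^2\oplus(\mathbb E^\vee)^{\oplus 2}[-1]$. By (F2), the relative intrinsic normal cone $\mathfrak C=[\mathsf C/\mathcal O^{2n}]$ is also $[\mathsf C'/\mathcal O^2]$ for a cone $\mathsf C'\subset(\mathbb E^\vee)^{\oplus2}$. The virtual class is the intersection of $\mathsf C'$ with the zero section. This is the middle term of (1) with $\mathsf C'$ in place of $\mathsf C$ [F, Example 4.1.8]. The cone $\mathsf C\times_{\mathfrak C}\mathsf C'$ is an extension of each of $\mathsf C$ and $\mathsf C'$ by a trivial bundle. So their Segre classes agree [F, Example 4.1.6], which proves (1).

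Finally, impose the point conditions by the Gysin map of $\iota:\{1\}\hookrightarrow T^n\subset X^n$. Gysin maps commute, so (1) gives $\iota^![M_g]^{\rm vir}=o^![\mathcal N]$. This class pushes forward to $o^*s_*[\mathcal N]=o^*[W]$ on $B$. The Hodge bundle is pulled back from $B$, so the proposition follows. ∎

## 4. Moving $W$ by a one-parameter subgroup

Put $t^{-p}=(t^{-p_1},\dots,t^{-p_n})\in T^n$. Let $\mathcal W\subset G\times\mathbb A^1$ be the closure of
$$\{(t^{-p}\cdot\sigma(C),\,t):\ C\in B^\circ,\ t\ne0\}.$$
It is flat over $\mathbb A^1$ and its fibre at $1$ is $W$. Hence
$$[W]=[\mathcal W_0]\quad\text{in }A_*(G).\tag{2}$$

Let $B'\subset B$ be the open locus where the dual graph has $b_1\le g_0$. We compute $[\mathcal W_0]$ over $B'$.

Take $h\in\mathcal T_p$ and non-negative integers $\mathbf g=(g_V)_{V\in\mathsf V}$ with sum $g-g_0$. Gluing curves of compact type along the graph of $h$ gives a finite map
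$$\xi:\prod_V\mathcal M^{\rm ct}_{g_V,3}\to B'.$$
Let $J_V$ be the universal Jacobian of the factor $V$, and let $x_\eta$ be the marking attached to a half-edge $\eta$. By (F3), $\mathcal O(\sum_{\eta\text{ at }V}v_\eta x_\eta)$ extends from smooth curves to a section $\alpha_V$ of the fibre square $J_V^2$. Restriction to the pieces is a torus torsor
$$\rho:\xi^*G\to\prod_VJ_V^2.$$
Let $Z_{h,\mathbf g}$ be the preimage under $\rho$ of the section $(\alpha_V)_V$, and let $\tilde\xi:\xi^*G\to G|_{B'}$ be the projection.

**Proposition 4.** *As cycles on $G|_{B'}$,*
$$[\mathcal W_0]=\sum_{h\in\mathcal T_p}m_h\sum_{\mathbf g}\tilde\xi_*[Z_{h,\mathbf g}].$$

*Proof.* We may work over an irreducible étale chart $U\to B$. There $\mathcal W$ is a variety with function field $K=\mathbb C(U)(t)$. Call a discrete valuation ring $R$ of $K$ *special* if its centre on $\mathcal W$ is the generic point of a component $Z_R$ of $\mathcal W_0$. These are the local rings of the prime divisors over $t=0$ in the normalization of $\mathcal W$. By [F, Example 1.2.3],
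$$[\mathcal W_0]=\sum_{R\text{ special}}\mathrm{ord}_R(t)\,[\kappa(R):\mathbb C(Z_R)]\,[Z_R].\tag{3}$$

**Step 1: a special ring determines a tropical curve through $p$.** For this construction, extend $R$ to be complete with algebraically closed residue field. Normalize its valuation by $\nu(t)=1$. We have an object $(C,L,\tau)$ of $G$ over $R$ and a rational section $f$ of $L$. On the generic fibre,
$$\operatorname{div}f=\sum v_ix_i,\qquad f(y_j)=t^{p_j}\tau_j.$$

Let $\Gamma$ be the dual graph of the closed fibre, with normalized components $C_V$. Let $h(V)\in\mathbb Q^2$ be the order of $f$ along $C_V$, normalized so that $t$ has order one. Then $h(V_j)=p_j$. Dividing $f$ by a constant of valuation $h(V)$ and restricting gives a rational section $f_V$ of $L|_{C_V}$.

At a node $e$ the complete local ring is $R[[a,b]]/(ab-z_e)$, with $a$ a coordinate on $C_V$ and $b$ a coordinate on $C_{V'}$. Put $\ell_e=\nu(z_e)$. The divisor of $f$ is vertical near the node, and vertical Cartier divisors there are generated by those of constants and of $a$. So in a suitable local trivialization of $L$,
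$$f=c\,a^{v}=c\,z_e^{v}\,b^{-v}$$
with $c$ constant and $v\in\mathbb Z^2$. Thus $h(V')=h(V)+\ell_ev$, and $f_V$ and $f_{V'}$ have orders $v$ and $-v$ at the node. Take these orders as the slopes of the two halves of $e$. Then
$$L|_{C_V}\cong\mathcal O(\operatorname{div}f_V)=\mathcal O\Bigl(\sum_{\eta\text{ at }V}v_\eta x_\eta\Bigr).\tag{4}$$
This has degree zero, which is the balancing condition. So $h$ is a tropical curve on $\Gamma$ through $p$.

**Step 2: over $B'$, this curve is simple.** Assume $b_1(\Gamma)\le g_0$. On a fixed curve with dual graph $\Gamma$, a pair $(L,\tau)$ satisfying (4) is given by gluings at the nodes and by the $\tau_j$, up to rescaling on each component. Such pairs form a torsor under the torus
$$\mathbb T_\Gamma=(T^{\mathsf E}\times T^n)/T^{\mathsf V},\qquad\dim\mathbb T_\Gamma=2(b_1(\Gamma)+n-1).$$
The boundary stratum containing our curve has codimension $|\mathsf E|$. Therefore
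$$\dim B=\dim Z_R\le\dim B-|\mathsf E|+2(g_0+n-1).\tag{5}$$

So $|\mathsf E|\le2(g_0+n-1)$. Since $p$ is generic, the reduction of $h$ is simple, and by Lemma 1 it already has this many edges. Hence $h$ is itself reduced and simple. Equality holds in (5), so $Z_R$ dominates the stratum.

**Step 3: the multiplicity.** Both sides of the proposition now consist of components that dominate strata. Fix a stratum with trivalent graph $\Gamma$ of genus $g_0$. Choose $U$ near a general point of it so that:

- the smoothing parameters give a smooth map $(z_e):U\to\mathbb A^{\mathsf E}$, and the boundary is $\prod z_e=0$;
- $S=\{z_e=0\text{ for all }e\}$ is irreducible, and the dual graphs over $S$ are identified with $\Gamma$.

Let $h$ be a simple curve on $\Gamma$ through $p$, and let $Z_h\subset G|_S$ be the $\mathbb T_\Gamma$-torsor defined by (4). The sheets of a gluing map over $S$ correspond to isomorphisms of its genus-labelled graph with $\Gamma$, and simple curves have no automorphisms. So the part of the right-hand side that dominates $S$ is $\sum_hm_h[Z_h]$, summed over these $h$. We must show that the rings $R$ giving $h$ contribute $m_h[Z_h]$ to (3).

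Consider
$$Y_h=\{z_e=t^{\ell_e}w_e\text{ for all }e\}\subset U\times\mathbb A^1_t\times(\mathbb G_m^{\mathsf E})_w.$$
It is smooth over $\mathbb A^1$ and has function field $K$. Its fibre at $t=0$ is $Y_{h,0}=S\times\mathbb G_m^{\mathsf E}$. On the universal curve over $Y_h$, let $C_V$ be the components over $t=0$, and put
$$D=\sum v_ix_i+\sum h(V)\,C_V.$$
This divisor is Cartier. Indeed, let $e$ be oriented from $V$ to $V'$, with slope $v_e$ at $V$. Near the node $ab=t^{\ell_e}w_e$, the divisor $D$ has equation
$$t^{h(V)}a^{v_e}=t^{h(V')}\,w_e^{v_e}\,b^{-v_e}.\tag{6}$$

Put $L=\mathcal O(D)$ and $\tau_j=t^{-p_j}\mathbf 1(y_j)$. Each $\tau_j$ is a trivialization, since $h(V_j)=p_j$. The sections $t^{-h(V)}\mathbf 1$ give isomorphisms (4), so $L$ has degree zero on every component. We obtain a birational morphism $Y_h\to\mathcal W$ mapping $Y_{h,0}$ into $Z_h$.

Under these isomorphisms the $\tau_j$ do not depend on $w$. By (6), the gluing at $e$ depends on $w$ exactly through the factor $w_e^{v_e}$. So over each point of $S$, the map $Y_{h,0}\to Z_h$ is a translate of the homomorphism
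$$\mathbb G_m^{\mathsf E}\to\mathbb T_\Gamma,\qquad w\mapsto\bigl((w_e^{v_e})_e,\,1\bigr).$$
The two tori have the same dimension. The kernel consists of the $w$ for which there is a (necessarily unique) $\gamma\in T^{\mathsf V}$ with
$$\gamma_{V_j}=1\ \text{ for all }j,\qquad\gamma_{{\rm head}(e)}=\gamma_{{\rm tail}(e)}\,w_e^{v_e}\ \text{ for all }e.$$

Solve these equations one vertex at a time, following the orientation. At an unmarked vertex $V$ with incoming edges $e,e'$, they prescribe the element $w_e^{v_e}w_{e'}^{-v_{e'}}$ of $T$. There are $|v_e\wedge v_{e'}|=m_V$ solutions, and each determines $\gamma_V$. So the kernel has order $m_h$, and $Y_{h,0}\to Z_h$ is finite of degree $m_h$.

The local ring $R_h$ of $Y_h$ along $Y_{h,0}$ is therefore special. Its tropical curve is $h$, and $\mathrm{ord}_{R_h}(t)=1$. It contributes $m_h[Z_h]$ to (3).

Conversely, let $R$ be a special ring over $S$ with tropical curve $h$. Then every $z_e/t^{\ell_e}$ is a unit of $R$, so $R$ has a centre on $Y_{h,0}$. As $\mathcal W$ is separated, this centre maps to the generic point of $Z_R$. Since $\dim Z_R=\dim Y_{h,0}$, it is the generic point of $Y_{h,0}$. So $R$ dominates the valuation ring $R_h$, and $R=R_h$. ∎

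## 5. The product formula

The complement of $B'$ is empty if $g=g_0$. Otherwise it is the image of the finite gluing map from $\overline{\mathcal M}_{g-g_0-1,\,r+n+2g_0+2}$, where $\lambda_{g-g_0}$ vanishes by (F5). By the localization sequence, $\int_B\lambda_{g-g_0}\cap\beta$ depends only on $\beta|_{B'}$. In the same way, $\int\lambda_k\cap\beta$ is well defined for a class $\beta$ on $\mathcal M^{\rm ct}_{k,3}$, by extending $\beta$ arbitrarily to $\overline{\mathcal M}_{k,3}$.

Write $[0]$ for the class of the zero section of an abelian scheme. Since $\rho$ is smooth and preserves zero sections, $o^*[Z_{h,\mathbf g}]$ is the intersection of the section $(\alpha_V)_V$ with the zero section. Thus
$$o^*\tilde\xi_*[Z_{h,\mathbf g}]=\xi_*\prod_V\alpha_V^*[0].$$
Also $\lambda_{g-g_0}$ pulls back to $\prod_V\lambda_{g_V}$ on $\prod_V\overline{\mathcal M}_{g_V,3}$, by (F5). Proposition 3, equation (2) and Proposition 4 now give
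$$N_g=\sum_{h\in\mathcal T_p}m_h\sum_{\mathbf g}\prod_{V\in\mathsf V}\int(-1)^{g_V}\lambda_{g_V}\cap\alpha_V^*[0].\tag{7}$$

Let $J\to\mathcal M^{\rm ct}_{k,3}$ be the universal Jacobian, and let $\alpha$ be the section of $J^2$ extending $(x_1-x_3,\ x_2-x_3)$. Define
$$c_k=\int(-1)^k\lambda_k\cap\alpha^*[0],\qquad F(u)=\sum_{k\ge0}c_ku^{2k+1}.$$

**Lemma 5.** *In (7), an unmarked vertex of genus $k$ contributes $m_V^{2k}c_k$. A marked vertex contributes $1$ if $k=0$, and $0$ otherwise. Moreover $c_0=1$ and $c_1=-1/24$.*

*Proof.* For $k=0$ every space is a point. Let $k>0$.

For $d\ne0$, the map $\mu_d$ is finite flat of degree $d^{2k}$, so $\mu_{d*}\mu_d^*=d^{2k}$. Over a smooth quasi-projective base, $\mu_d^*$ is invertible by (F4), so also $\mu_d^*\mu_{d*}=d^{2k}$. As $\mu_{d*}[0]=[0]$, we get
$$\mu_d^*[0]=d^{2k}[0].$$
This applies to the universal principally polarized abelian variety with level structure. The identity descends to the moduli stack and pulls back to $J$. For $d=0$, the self-intersection formula gives $\mu_0^*[0]=(-1)^k\lambda_k$.

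By balancing, $\alpha_V=A\circ\alpha$, where the columns of the integer matrix $A$ are the first two slopes at $V$. Write $A=P\,\mathrm{diag}(d,d')\,Q$ with $P,Q\in GL_2(\mathbb Z)$. The automorphisms $P$ and $Q$ of $J^2$ preserve $[0]$.

If $V$ is unmarked, then $|dd'|=m_V$, and so $A^*[0]=m_V^{2k}[0]$. If $V$ is marked, then $dd'=0$, and so $A^*[0]$ is a multiple of $\lambda_k$. The integral then vanishes because $\lambda_k^2=0$.

Finally, on $\overline{\mathcal M}_{1,3}$ the class $\lambda_1$ is $1/24$ times the fibre of $\overline{\mathcal M}_{1,3}\to\overline{\mathcal M}_{1,1}$ over a smooth curve $(C,x_3)$. This fibre consists of curves of compact type, and $\alpha$ maps it birationally onto $C\times C$. So $c_1=-1/24$. ∎

Each $h$ has $2g_0-2+r$ unmarked vertices. So (7) and Lemma 5 give, for all $\Delta$ and $n$ and every generic $p$,
$$\sum_{g\ge g_0}N_g\,u^{2g-2+r}=\sum_{h\in\mathcal T_p}\ \prod_{V\text{ unmarked}}F(m_Vu).\tag{8}$$

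## 6. The series $F$

**Lemma 6.** $F(u)=2\sin(u/2)$.

*Proof.* The left side of (8) does not depend on $p$. We use this for $n=3$ and
$$v_1=(1,0),\quad v_2=(0,1),\quad v_3=(-2,1),\quad v_4=(1,-2).$$
Here $g_0=0$. Forgetting its marked vertices, a simple curve is a tree of shape $12|34$, $13|24$ or $14|23$. These shapes contribute $F(u)F(3u)$, $F(u)^2$ and $F(2u)^2$ respectively.

The shape $12|34$ occurs for some generic $p$. To see this, mark a point on each of the first three legs of such a curve. The result is simple, so by Lemma 1 we may perturb the points to be generic.

The same shape is absent for another generic $p$. The linear form $\phi(x,y)=x+\sqrt2\,y$ is positive on $v_1,v_2$ and negative on $v_3,v_4$. So a curve of shape $12|34$ meets each level set of $\phi$ in at most two points. Take $p_j=s_j(\sqrt2,-1)$, with real numbers $s_1,s_2,s_3$ linearly independent over $\mathbb Q(\sqrt2)$. This configuration is generic by Lemma 2, and all three points lie on $\phi=0$.

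Subtracting the two instances of (8) gives integers $d_1\ne0$, $d_2$, $d_3$ with
$$d_1F(u)F(3u)+d_2F(u)^2+d_3F(2u)^2=0.$$
Since $F=u-u^3/24+\cdots$, the coefficients of $u^2$ and $u^4$ give
$$3d_1+d_2+4d_3=0,\qquad30d_1+2d_2+32d_3=0.$$
Thus $d_1=d_2=-d_3$, and
$$F(u)F(3u)+F(u)^2-F(2u)^2=0.\tag{9}$$

For $k\ge2$, the coefficient of $u^{2k+2}$ in (9) is $(3^{2k+1}+5-2^{2k+3})\,c_k$ plus a polynomial in $c_1,\dots,c_{k-1}$. The factor in front of $c_k$ is positive. So (9) has at most one odd solution beginning $u-u^3/24$. The series $2\sin(u/2)$ is such a solution, because $\sin x\,\sin3x=\sin^22x-\sin^2x$. ∎

Substituting Lemma 6 into (8) proves the Theorem. ∎

## References

- **[ACGS]** D. Abramovich, Q. Chen, M. Gross, B. Siebert, *Decomposition of degenerate Gromov–Witten invariants*, Compos. Math. 156 (2020).
- **[AW]** D. Abramovich, J. Wise, *Birational invariance in logarithmic Gromov–Witten theory*, Compos. Math. 154 (2018).
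- **[B]** P. Bousseau, *Tropical refined curve counting from higher genera and lambda classes*, Invent. Math. 215 (2019).
- **[BG]** F. Block, L. Göttsche, *Refined curve counting with tropical geometry*, Compos. Math. 152 (2016).
- **[BLR]** S. Bosch, W. Lütkebohmert, M. Raynaud, *Néron Models*, Springer, 1990.
- **[BR]** A. Buryak, P. Rossi, *Quadratic double ramification integrals and the noncommutative KdV hierarchy*, arXiv:1909.11617.
- **[DM]** C. Deninger, J. Murre, *Motivic decomposition of abelian schemes and the Fourier transform*, J. reine angew. Math. 422 (1991).
- **[F]** W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
- **[GM]** A. Gathmann, H. Markwig, *Kontsevich's formula and the WDVV equations in tropical geometry*, Adv. Math. 217 (2008).
- **[GS]** M. Gross, B. Siebert, *Logarithmic Gromov–Witten invariants*, J. Amer. Math. Soc. 26 (2013).
- **[H]** D. Holmes, *Extending the double ramification cycle by resolving the Abel–Jacobi map*, J. Inst. Math. Jussieu 20 (2021).
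- **[KSU]** P. Kennedy-Hunt, Q. Shafi, A. Urundolil Kumaran, *Tropical refined curve counting with descendants*, arXiv:2307.09436.
- **[Mi]** G. Mikhalkin, *Enumerative tropical algebraic geometry in $\mathbb R^2$*, J. Amer. Math. Soc. 18 (2005).
- **[Mu]** D. Mumford, *Towards an enumerative geometry of the moduli space of curves*, in Arithmetic and Geometry II, Birkhäuser, 1983.
- **[MW]** S. Marcus, J. Wise, *Logarithmic compactification of the Abel–Jacobi section*, arXiv:1708.04471.
- **[P]** B. Parker, *Three dimensional tropical correspondence formula*, arXiv:1608.02306.
- **[RU]** D. Ranganathan, A. Urundolil Kumaran, *Logarithmic Gromov–Witten theory and double ramification cycles*, arXiv:2212.11171.
- **[S]** B. Siebert, *Virtual fundamental classes, global normal cones and Fulton's canonical classes*, in Frobenius Manifolds, Vieweg, 2004.
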